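\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\kk{\mathfrak{k}}
\def\hh{\mathfrak{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{The optimal order of quantum moment maps\\ and $G$-invariant star products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamachi proved that the coefficient of $\lambda^j$ in a quantum moment map is a
differential operator, of order at most $2j$ for a Fedosov star product. We lower
this bound to $\lfloor 3j/2\rfloor$ and show that no other choice of invariant star
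product improves the constant $3/2$. For a proper or transitive action, this constant
is forced as soon as a nonzero fundamental vector field has a zero.
Differentiability itself holds for every homomorphism of star product algebras on
Poisson manifolds. As an application we answer Hamachi's question whether the values
on Casimir functions classify invariant star products on transitive spaces with an
invariant connection. They do for every reductive group, but not in general.
\end{abstract}

\section{Introduction}

In deformation quantization \cite{BFFLS}, a symmetry group $G$ of a classical system
is carried over to the quantum system by a $G$-invariant star product. The moment map
$J:M\to\g^*$ is then replaced by a quantum moment map
$\Phi_*=\sum\lambda^j\Phi_j$ in the sense of Xu \cite{Xu}, which is defined at first
only on polynomials on $\g^*$.

The main theorem of Hamachi \cite{H2} states that, for symplectic $M$, each $\Phi_j$
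is a differential operator along $J$, and that $\ord\Phi_j\le 2j$ for Fedosov
products. Its proof passes through \cite{BBG} and so uses an invariant connection.
In this article we determine how many derivatives a quantum moment map really needs.

We first remove the hypotheses from the differentiability statement. It holds for any
homomorphism between star product algebras of two Poisson manifolds, with an explicit
bound on the orders (Theorems \ref{thm:order} and \ref{thm:hom}). For Fedosov products
the bound is
\begin{align*}
\ord\Phi_j\le\lfloor 3j/2\rfloor ,
\end{align*}
and one example attains it for all $j$.

Our main results are lower bounds valid for \emph{all} invariant star products.
Suppose that the action is proper, or that it is transitive and preserves a
connection. Theorem \ref{thm:slope} gives, in each $G$-equivalence class, the least
constant $c$ for which $\ord\Phi_j\le cj$ can hold for all $j$. It is $3/2$ whenever a
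nonzero fundamental vector field has a zero, for instance for every nontrivial action
of a compact group on a compact manifold. In the remaining case it is $0$ or $1/m$,
for an explicit integer $m$. One may also ask about large $j$ only. The constant $3/2$
is still forced if the star product is natural or the action is transitive. For
arbitrary star products and proper actions it is not, and the best universal
asymptotic constant is $1$ (Theorem \ref{thm:asym}).

Parts of the upper bound have precedents. For functions of commuting symbols, a
differential expansion follows from a Taylor formula of Charles \cite{Ch}.
Gracia-Saz \cite{GS} wrote this expansion as an exponential for the Moyal product and
noticed the exponent $3/2$ in that case. Gutt and Rawnsley \cite{GR1,GR2} showed that
equivalences are automatically differential, and bounded their logarithms for natural
products. Lemma \ref{lem:log} is an analogue of these results; see also
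\cite{Ka,DM} for the link with oscillatory integrals. Homomorphisms that are
differential along a map were studied by Bordemann \cite{Bo}. The closest result we
know to our lower bounds is the theorem of Cahen, Gutt and Rawnsley \cite{CGR} that the
dual of a semisimple Lie algebra has no tangential differential star product.

On a transitive space, $\Phi_*$ sends Casimir functions to constants, and this defines
Hamachi's invariant $c_*$. He asked whether it classifies invariant star products
\cite{H1,H2}, and proved that it does on regular orbits of compact semisimple groups.
(A classification by equivariant cohomology is given in \cite{RW}.) We prove that
$c_*$ is a complete invariant on every transitive space of a reductive group that has
an invariant connection. We also show, by an example on $T^*S^2$, that the answer for
general groups is negative.

Section 2 fixes notation. Section 3 contains the upper bounds and Section 4 the lower
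bounds. Section 5 treats $c_*$. The facts we quote about Fedosov products are stated in
the Appendix.

\section{Preliminaries}
\subsection{Star products}

Manifolds and Lie groups are connected, and functions are complex valued. A star
product on a Poisson manifold $M$ is an associative $\C[[\lambda]]$-bilinear product
\begin{align*}
u*v=uv+\sum_{r\ge1}\lambda^rC_r(u,v)
\end{align*}
on $C^\infty(M)[[\lambda]]$, where the $C_r$ are bidifferential operators vanishing on
constants and $C_1(u,v)-C_1(v,u)=\{u,v\}$. Let $n_r$ be the larger of the orders of
$C_r$ in its two arguments, and put
\begin{align*}
\rho_j=\rho_j(*)=\max_{1\le r\le j}n_r/r .
\end{align*}
The product is \emph{natural} \cite{GR2} if $\rho_j\le1$ for all $j$. We call it
\emph{skew} if $C_1=\frac12\{\ ,\ \}$.

An equivalence is a series $T=\id+\sum_{j\ge1}\lambda^jT_j$ of differential operators
with $T1=1$. It carries $*$ to the product $T(T^{-1}u*T^{-1}v)$. It is a
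$G$-equivalence if it commutes with the action of $G$.

\subsection{Differential operators along a map}

Let $\varphi:M\to N$ be smooth. A linear map $D:C^\infty(N)\to C^\infty(M)$ is a
\emph{differential operator along $\varphi$ of order at most $k$} if $Du(x)$ depends
only on the $k$-jet of $u$ at $\varphi(x)$, for every $x$. Over a chart of $N$ we then
have $Du=\sum_{|I|\le k}S_I\,\varphi^*\partial^Iu$. Testing on monomials shows that the
$S_I$ are smooth and are determined by the values of $D$ on polynomials. The zero
operator is given order $0$.

\begin{defi}
The slope of a series $\sum\lambda^jD_j$ of such operators is
$\sup_{j\ge1}\ord(D_j)/j$.
\end{defi}

\subsection{Quantum moment maps}

Let $*$ be $G$-invariant, and let $X_\xi$ be the vector field by which $\xi\in\g$ acts
on functions. Let $\g_\lambda$ be $\g[[\lambda]]$ with the bracket $\lambda[\ ,\ ]$.

\begin{defi}[\cite{Xu}]
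A quantum moment map is a unital $\C[[\lambda]]$-algebra homomorphism
$\Phi_*:\mathfrak U(\g_\lambda)\to(C^\infty(M)[[\lambda]],*)$ such that
\begin{align}
[\Phi_*(\xi),u]_*=\lambda X_\xi u\qquad(\xi\in\g).\label{eq:qmm}
\end{align}
\end{defi}

Symmetrization identifies $\mathfrak U(\g_\lambda)$ with the formal polynomials on
$\g^*$ under the Gutt star product $*^G$ \cite{Gu}. Thus
$\Phi_*(\xi^k)=\Phi_*(\xi)^{*k}$. We write $\Phi_*=\sum\lambda^j\Phi_j$, where
$\Phi_0=J^*$ for a classical moment map $J:M\to\g^*$, taken real as usual. We put
$J_\xi=\langle J,\xi\rangle$. By (\ref{eq:qmm}) each $\Phi_j$ is $G$-equivariant. If $T$
is a $G$-equivalence, then $T\Phi_*$ is a quantum moment map of the transformed product.

\section{Differentiability and order of quantum moment maps}
\subsection{The logarithm of the star exponential}

No group is needed in this subsection. Let $V$ be a finite-dimensional real vector
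space and $J:M\to V^*$ a smooth map. Let
$F=\sum\lambda^jF_j:V\to C^\infty(M)[[\lambda]]$ be linear with $F_0(\xi)=J_\xi$. As in
\cite{H2}, we start from the star exponential
\begin{align*}
E(\xi)=\sum_{k\ge0}\frac1{k!}F(\xi)^{*k},
\end{align*}
which we regard as a formal series in $\lambda$ and the coordinates of $\xi$. Using the
pointwise product, define
\begin{align*}
\Psi=\sum\lambda^j\Psi_j=\log E,\qquad P=\sum\lambda^jP_j=e^{-J_\xi}E .
\end{align*}
Then $\Psi_0=J_\xi$ and $P=\exp\sum_{j\ge1}\lambda^j\Psi_j$.

\begin{lem}\label{lem:log}
For $j\ge1$, $\Psi_j$ is a polynomial in $\xi$ of degree at most $\rho_jj+1$, without
constant term. If $*$ is natural, then $\Psi_1=F_1(\xi)+\frac12C_1(J_\xi,J_\xi)$. If $*$
is a Fedosov product with connection $\nabla$, the cubic part of $\Psi_2$ is
\begin{align}
\kappa(\xi)=\frac1{24}\,\nabla^2J_\xi(X_\xi,X_\xi),\qquad X_\xi=\{J_\xi,\cdot\}.
\label{eq:kappa}
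\end{align}
\end{lem}

\begin{proof}
There is no constant term because $E(0)=1$. Let $\mathcal N$ be the Euler operator in
$\xi$. Since $\mathcal NE=F(\xi)*E$, we have
\begin{align}
\mathcal N\Psi=F(\xi)+\sum_{r\ge1}\lambda^re^{-\Psi}C_r(F(\xi),e^\Psi).\label{eq:euler}
\end{align}
In a chart, the coefficient of $\lambda^j$ in the last sum is a finite combination of
terms
\begin{align*}
\partial^\alpha F_i(\xi)\,\partial^{\beta_1}\Psi_{j_1}\cdots\partial^{\beta_m}\Psi_{j_m},
\qquad m\le\rho_jr,\quad j_1+\dots+j_m\le j-r .
\end{align*}
By induction on $j$, such a term has degree at most $1+m+\rho_j(j-r)\le1+\rho_jj$.

For a natural product, (\ref{eq:euler}) gives
$\mathcal N\Psi_1=F_1(\xi)+C_1(J_\xi,J_\xi)$. For a Fedosov product $\Psi_1$ is
therefore linear, and the only cubic term in $\mathcal N\Psi_2$ comes from
$e^{-J_\xi}C_2(J_\xi,e^{J_\xi})$. By (\ref{eq:C2}) it equals
$\frac18\nabla^2J_\xi(X_\xi,X_\xi)$. Division by $3$ gives (\ref{eq:kappa}).
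\end{proof}

For any natural product we write $\kappa$ for the cubic part of $\Psi_2$. We give the
monomial $\lambda^j\xi^I$ the \emph{weight} $|I|-3j/2$.

\begin{prop}\label{prop:weyl}
Let $W=\sum\lambda^jW_j$ be the linear map on polynomials on $V^*$ defined by
$W(\xi^k)=F(\xi)^{*k}$. If $P_j=\sum_IS_{I,j}\xi^I$, then
\begin{align}
W_j(u)=\sum_IS_{I,j}\,J^*\partial^Iu,\qquad
\ord W_j=\deg P_j\le(1+\rho_j)j.\label{eq:weyl}
\end{align}
If $*$ is natural, one of the following holds.
\begin{enumerate}
\item[(a)] $C_1(J_\xi,J_\xi)\ne0$ for some $\xi$, and $\ord W_j=2j$ for all $j$.
\item[(b)] $C_1(J_\xi,J_\xi)=0$ for all $\xi$, all terms of $P$ have weight at most $0$,
and the part of weight $0$ is $e^{\lambda^2\kappa}$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $\sum\lambda^jS_{I,j}J^*\partial^I$ sends the series $e^\xi$ to
$Pe^{J_\xi}=E(\xi)$. Comparing terms of degree $k$ in $\xi$, we see that it agrees with
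$W$ on all powers $\xi^k$, and these span the polynomials. The bound follows from
$\deg\Psi_i\le(1+\rho_j)i$ for $1\le i\le j$.

Let $*$ be natural. Then $\deg\Psi_i\le i+1<2i$ for $i\ge2$, so the part of degree $2j$
of $P_j$ is $(\frac12C_1(J_\xi,J_\xi))^j/j!$. This gives (a). If $C_1(J_\xi,J_\xi)$
vanishes identically, then $\deg\Psi_1\le1$. Since $i+1<3i/2$ for $i\ge3$, every term
of $\sum_{i\ge1}\lambda^i\Psi_i$ other than $\lambda^2\kappa$ has negative weight. This
gives (b).
\end{proof}

\subsection{The order of $\Phi_*$}

\begin{thm}\label{thm:order}
Let $\Phi_*$ be a quantum moment map of a $G$-invariant star product on a Poisson
manifold. Then $\Phi_j$ is a differential operator along $J$ of order at most
$(1+\rho_j)j$, and $\Phi_*$ extends to a homomorphism on
$(C^\infty(\g^*)[[\lambda]],*^G)$. If $*$ is natural and skew, in particular if it is of
Fedosov type, then
\begin{align}
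\Phi_*(u)=\sum_{j\ge0}\lambda^j\sum_{|I|\le\lfloor3j/2\rfloor}S_{I,j}\,J^*\partial^Iu,
\qquad\sum_{|I|=3m}S_{I,2m}\,\xi^I=\frac{\kappa(\xi)^m}{m!}.\label{eq:main}
\end{align}
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:weyl} to $F=\Phi_*|_\g$, for which $W=\Phi_*$. At each
order in $\lambda$, both sides of $\Phi_*(u*^Gv)=\Phi_*(u)*\Phi_*(v)$ depend on finite
jets of $u$ and $v$. Hence this identity passes from polynomials to smooth functions.
\end{proof}

\noindent{\em Remark:} Take the Moyal product, complex coordinates
$z_k=(q_k+ip_k)/\sqrt2$, and $H=\sum w_kz_k\bar z_k$. By \cite{BFFLS},
\begin{align}
\exp_*(tH)=\prod_k\frac{\exp(\theta_kz_k\bar z_k/\lambda)}{\cos(w_k\tau/2)},
\qquad\tau=\lambda t,\quad\theta_k=2\tan(w_k\tau/2).\label{eq:osc}
\end{align}
For the rotations of $\R^2$ and the quantum moment map $z\bar z+\lambda$, the
coefficients of $t^{3m}$ in $P_{2m}$ and of $t^{3m+1}$ in $P_{2m+1}$ both equal
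$(z\bar z/12)^m/m!$. So the bound in (\ref{eq:main}) is attained for every $j$.

\subsection{Arbitrary homomorphisms}

\begin{thm}\label{thm:hom}
Let $*$ and $*'$ be star products on Poisson manifolds $M$ and $N$. Let
$\Phi=\sum\lambda^j\Phi_j:(C^\infty(N)[[\lambda]],*')\to(C^\infty(M)[[\lambda]],*)$ be a
unital $\C[[\lambda]]$-algebra homomorphism. Then the $\Phi_j$ are differential
operators along a smooth map $\varphi:M\to N$, and
\begin{align*}
\ord\Phi_j\le\bigl(1+\max\{\rho_j(*),\rho_j(*')\}\bigr)j .
\end{align*}
If both products are natural and skew, then $\ord\Phi_j\le\lfloor3j/2\rfloor$.
\end{thm}

\begin{proof}
As a unital homomorphism of algebras of smooth functions, $\Phi_0$ is the pull-back by
a smooth map $\varphi$. Suppose that $\Phi_0,\dots,\Phi_{j-1}$ are differential along
$\varphi$. At order $j$ the homomorphism property reads
\begin{align*}
\Phi_j(uv)=\varphi^*u\,\Phi_j(v)+\Phi_j(u)\,\varphi^*v+R(u,v),
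\end{align*}
where $R$ is built from the earlier $\Phi_i$ and the cochains of the two products. So
$R(u,v)(x)$ depends only on the $k$-jets of $u$ and $v$ at $\varphi(x)$, for some $k$.
Let $\mathfrak m$ be the ideal of functions vanishing at $\varphi(x)$. Then
$\Phi_j(uv)(x)=0$ for $u\in\mathfrak m^{k+1}$ and $v\in\mathfrak m$. By Hadamard's lemma,
$\mathfrak m^{k+2}$ consists of the functions with zero $(k+1)$-jet. Hence $\Phi_j$ is
differential.

Choose real functions $y^a$ on $N$ that form a chart on an open set $U$. Let $W'$ and
$W$ be the maps of Proposition \ref{prop:weyl} for the families $(y^a)$ and
$(\Phi(y^a))$. Then $\Phi W'=W$ on polynomials, and hence as differential operators. On
$U$, the series $W'$ begins with the identity, so $\Phi=W(W')^{-1}$ on
$\varphi^{-1}(U)$. Finally, the condition that the $i$-th coefficient has order at most
$ci$ for all $i\le j$ is preserved by products and inverses.
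\end{proof}

\section{Optimality of the order}

From now on $M$ is symplectic. An equivalence may contain operators of arbitrarily
high order, so it could conceivably cancel the leading terms in (\ref{eq:main}). This
section decides when that happens.

For a differential operator $D$ on $M$ and a polynomial $Q(\xi)$ with coefficients in
$C^\infty(M)$, we write
\begin{align*}
D\cdot Q=e^{-J_\xi}D(e^{J_\xi}Q).
\end{align*}
Replacing $\Phi_*$ by $T\Phi_*$ replaces $P$ by $T\cdot P$.

\subsection{Curved actions}

Let $\g_x$ be the isotropy algebra at $x$, and let $\kk=\{\xi:X_\xi=0\}$. For
$\eta\in\g_x$, let $A$ be the linearization of $X_\eta$ at $x$ and $h$ the Hessian of
$J_\eta$ at $x$. The kernel of $h$ is $\ker A$.

\begin{defi}
The action is curved if, for some $x\in M$ and $\eta\in\g_x$, the form $h$ is not
identically zero on the subspace $\{X_\zeta(x):\zeta\in\g\}+\im A$ of $T_xM$.
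\end{defi}

\begin{lem}\label{lem:curved}
A proper or transitive action is curved if and only if $\g_x\ne\kk$ for some $x$.
\end{lem}

\begin{proof}
The condition is necessary, since $h=0$ for $\eta\in\kk$. A proper action preserves a
Riemannian metric. For $\eta\in\g_x\setminus\kk$, the field $X_\eta$ is then a nonzero
Killing field vanishing at $x$, so $A$ is skew-symmetric and nonzero. Hence
$T_xM=\ker A\oplus\im A$, and $h$ is nondegenerate on $\im A\ne0$. If a transitive
action is not curved, then $A=0$ for all $\eta\in\g_x$. So $\g_x$ is an ideal, and it
equals $\kk$.
\end{proof}

In particular, a coadjoint orbit is curved unless it is open in an affine subspace of
$\g^*$. The next lemma controls operators of high order. It rests on the classical
description of the relations among monomials in a regular sequence.

\begin{lem}\label{lem:morse}
Let $H=\frac12\sum\epsilon_iy_i^2$, $\epsilon_i=\pm1$, in coordinates $(y,z)$. Let $D$ be
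a differential operator of any order such that $e^{-tH}De^{tH}$ has degree at most $k$
in $t$. Then the coefficient of $t^k$ vanishes to order at least $k$ at the origin.
\end{lem}

\begin{proof}
Replace the coefficients of $D$ by their Taylor series, and discard the terms containing
$\partial_z$, which kill $e^{tH}$. Put $w_i=\epsilon_iy_i$. Let $d$ be the order of $D$
and $b(w,z,p)$ its principal symbol. The coefficient of $t^d$ in $e^{-tH}De^{tH}$ is
$b(w,z,w)$, which vanishes to order at least $d$, and no higher power of $t$ occurs.
This settles the case $d\le k$.

If $d>k$, then $b(w,z,w)=0$. Modulo the elements $w_ip_l-w_lp_i$, a monomial
$z^\delta w^\gamma p^\alpha$ with $|\alpha|=d$ depends only on $\delta$ and
$\gamma+\alpha$. Hence $b=\sum b_{il}(w_ip_l-w_lp_i)$, where the $b_{il}$ are the symbols
of operators $D_{il}$ of order $d-1$. The vector fields
$Y_{il}=w_i\partial_{y_l}-w_l\partial_{y_i}$ kill $H$. So subtracting $\sum D_{il}Y_{il}$
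lowers the order of $D$ without changing $De^{tH}$, and we conclude by induction on $d$.
\end{proof}

\begin{thm}\label{thm:lower}
Assume that the action is curved and preserves a connection. Then every quantum moment
map of every $G$-invariant star product has $\ord\Phi_1\ge2$ or $\ord\Phi_2\ge3$. In
particular, its slope is at least $3/2$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:inv}, $\Phi_*=T\tilde\Phi$, where $\tilde\Phi$ is a quantum moment map
of a Fedosov product. Its series $\tilde P$ has $\tilde P_1=\tilde\Phi_1(\xi)$, which we
denote by $L_\xi$. Thus
\begin{align*}
P_1=L_\xi+T_1\cdot1,\qquad P_2=\tilde P_2+T_1\cdot L_\xi+T_2\cdot1 .
\end{align*}
Suppose that $\deg P_1\le1$ and $\deg P_2\le2$. Choose $x$, $\eta\in\g_x$, $\zeta\in\g$
and $v\in T_xM$ such that $w=X_\zeta(x)+Av$ satisfies $h(w,w)\ne0$.

In normal coordinates of the invariant connection, $X_\eta$ is linear. So the critical
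set of $H=J_\eta-J_\eta(x)$ near $x$ is a submanifold with tangent space $\ker h$. By the
Morse--Bott lemma, $H$ has the form of Lemma \ref{lem:morse} in coordinates centered at
$x$. By (\ref{eq:C2}), the coefficient of $\lambda^2$ in (\ref{eq:qmm}) for $\tilde\Phi$ is
\begin{align*}
\{L_\eta,u\}+B(dH,du)-B(du,dH)=0 .
\end{align*}
Hence $dL_\eta=0$ along $\{y=0\}$. It follows that $L_\eta=c+YH$ near $x$, for a constant
$c$ and a vector field $Y$.

Now put $\xi=t\eta+s\zeta$. With $b=L_\zeta-YJ_\zeta$ we have $L_\xi=ct+Y\cdot1+sb$, so
\begin{align*}
T_1\cdot L_\xi=ct\,(T_1\cdot1)+(T_1Y)\cdot1+s\,(T_1\circ b)\cdot1 .
\end{align*}
The first term on the right has degree at most $2$, because $\deg P_1\le1$. Therefore
$D=-T_1Y-T_2$ and $D'=-T_1\circ b$ satisfy
\begin{align*}
D\cdot1+s\,D'\cdot1=\kappa(t\eta+s\zeta)+(\text{terms of degree at most $2$ in }s,t),
\end{align*}
with $\kappa$ given by (\ref{eq:kappa}). Write
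$\kappa(t\eta+s\zeta)=\sum_m\kappa_ms^mt^{3-m}$. Since
$\partial_s(D\cdot1)=[D,J_\zeta]\cdot1$, and likewise for every other operator, the
coefficient of $s^m$ on the left is $e^{-tH}D_me^{tH}$ for some differential operator
$D_m$. By Lemma \ref{lem:morse}, $\kappa_m$ vanishes to order at least $3-m$ at $x$. So
the value of $\kappa(\eta+s\zeta)$ at the point $x+sv$ is $O(s^3)$.

On the other hand, $X_{\eta+s\zeta}(x+sv)=sw+O(s^2)$. By (\ref{eq:kappa}) the same value
is $s^2h(w,w)/24+O(s^3)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:natural}
For a curved action and any natural invariant star product, either $\ord\Phi_j=2j$ for
all $j$, or $\ord\Phi_j=3j/2$ for all even $j$.
\end{cor}

\begin{proof}
There is an invariant connection by Theorem \ref{thm:inv}. In case (b) of Proposition
\ref{prop:weyl}, Theorem \ref{thm:lower} then gives $\kappa\ne0$.
\end{proof}

On transitive spaces we need neither a connection nor naturality.

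\begin{thm}\label{thm:trans}
For a curved transitive action, every quantum moment map of every invariant star product
satisfies $\ord\Phi_j\ge3j/2$ for infinitely many $j$.
\end{thm}

\begin{proof}
Choose $x$ and $\eta\in\g_x$ with $h\ne0$. On a Darboux ball around $x$, some equivalence
$T$ carries the Moyal product to $*$. Then $P=T\cdot\tilde P$, where $\tilde P$ belongs to
the Moyal product and $F=T^{-1}\Phi_*|_\g$. Case (b) of Proposition \ref{prop:weyl}
applies to $\tilde P$, with $\kappa$ given by (\ref{eq:kappa}) for the flat connection.

We evaluate all coefficients at $x$. Suppose that the distribution $u\mapsto T_ju(x)$ is
nonzero, with order $d_j$ and principal symbol $b_j$. Then the part of highest weight of
$T_j\cdot\tilde P$ is $b_j(dJ_\xi(x))e^{\lambda^2\kappa}$. It is nonzero, of weight $d_j$,
because $\xi\mapsto dJ_\xi(x)$ maps $\g$ onto $T_x^*M$.

Suppose that $\deg P_j<3j/2$ for all large $j$. As $P_0=1$, the series $P$ has a highest
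weight $d\ge0$, and its part $p$ of weight $d$ is a nonzero \emph{polynomial} in $\xi$ and
$\lambda$. We have $d_j\le d+3j/2$ for all $j$, since at the first $j$ violating this,
$P_j$ would have degree $d_j$. Consequently
\begin{align*}
p=e^{\lambda^2\kappa}\sum_{j:\ d_j=d+3j/2}\lambda^jb_j(dJ_\xi(x)).
\end{align*}
Differentiate with respect to $\xi$ in the direction $\eta$. Since $dJ_\eta(x)=0$, we get
\begin{align*}
\partial_\eta p=\lambda^2(\partial_\eta\kappa)\,p
=\frac{\lambda^2}{24}\,h(X_\xi(x),X_\xi(x))\,p .
\end{align*}
The right-hand side has larger degree in $\lambda$ than $p$, which is impossible.
\end{proof}

\subsection{The least slope in an equivalence class}

\begin{lem}\label{lem:symbol}
Assume that $G$ preserves a connection $\nabla$, and that the action is either transitive,
or proper with $\g_x=\kk$ for all $x$. Let $q:\g\to C^\infty(M)$ be an equivariant
homogeneous polynomial of degree $d\ge1$. Suppose that $\partial_\eta q$ vanishes at $x$
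whenever $\eta\in\g_x$. Then there is an invariant differential operator $D$ with $D1=0$
such that $q-D\cdot1$ has only terms of degree $1,\dots,d-1$.
\end{lem}

\begin{proof}
The maps $\xi\mapsto dJ_\xi(x)$ embed the bundle with fibers $\g/\g_x$ equivariantly in
$T^*M$. This embedding has an equivariant left inverse: it is bijective in the transitive
case, and we use an invariant metric in the proper case. So $q(\xi)=b(dJ_\xi)$ for an
invariant symmetric tensor field $b$. Let $Du$ be the contraction of $b$ with $\nabla^du$.
\end{proof}

\begin{thm}\label{thm:slope}
Assume that the action is proper, or that it is transitive and preserves a connection. Let
$\Phi_*$ be a quantum moment map of a $G$-invariant star product. The minimum of the slope
of $T\Phi_*$ over all $G$-equivalences $T$ exists and is as follows.
\begin{enumerate}
\item If $\g_x\ne\kk$ for some $x$, it is $3/2$, and it is attained by a Fedosov product.
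\item Otherwise it is $1/m$, where $m$ is the least $j\ge1$ with $\Phi_j|_\kk\ne0$. If there
is no such $j$, it is $0$, and $T\Phi_*=J^*$ for some $T$.
\end{enumerate}
\end{thm}

\begin{proof}
The first case follows from Lemma \ref{lem:curved} and Theorems \ref{thm:order},
\ref{thm:lower} and \ref{thm:inv}.

In the second case, $\Phi_*(\eta)$ is central for $\eta\in\kk$. So it is constant and fixed
by every $T$. Thus $(T\Phi_*)_m$ is nonzero and kills constants, and the slope is at least
$1/m$.

Conversely, put $F(\xi)=J_\xi+\sum_{j\ge m}\lambda^j\Phi_j(\xi)$, with an empty sum if $m$
does not exist. Let $E$ be the star exponential of $\Phi_*|_\g$ and let $Q=e^{-F(\xi)}E$.
Since $F=\Phi_*$ on $\kk$, the coefficients of $Q-1$ are equivariant polynomials on $\g/\kk$
without constant term. This remains true if $E$ is replaced by $TE$.

Suppose that $Q=1+\lambda^kQ_k+\cdots$. Repeated use of Lemma \ref{lem:symbol} gives
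$Q_k=D\cdot1$ with $D$ invariant and $D1=0$. After applying $\id-\lambda^kD$ to $E$, we have
$Q=1+O(\lambda^{k+1})$. The product $T$ of these equivalences converges $\lambda$-adically,
and $TE=e^{F(\xi)}$. The series $P$ of $T\Phi_*$ is therefore
$\exp\sum_{j\ge m}\lambda^j\Phi_j(\xi)$, and its $j$-th coefficient has degree at most $j/m$.
\end{proof}

The value $3/2$ holds, by the same proof, for every curved action with an invariant
connection. We do not determine the least slope for non-curved actions that are neither
proper nor transitive.

\subsection{Asymptotic order}

Corollary \ref{cor:natural} and Theorem \ref{thm:trans} suggest that
$\limsup\ord(\Phi_j)/j\ge3/2$ for all curved actions. This is false already for the circle.

\begin{thm}\label{thm:asym}
For a curved proper action, every quantum moment map satisfies $\ord\Phi_j\ge j$ for
infinitely many $j$. For every $n\ge1$, there is a star product on $\C^2$, invariant under the
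circle acting with weights $(1,n+1)$, that has a quantum moment map with
$\limsup\ord(\Phi_j)/j\le1+8/n$.
\end{thm}

\begin{proof}
\emph{The lower bound.} We use the Gaussian integral familiar from equivariant index
formulas. Take $\eta\in\g_x\setminus\kk$. The closure of $\exp\R\eta$ is a torus, which acts
linearly on a suitable Darboux ball around $x$. There
$J_\eta-J_\eta(x)=H=\sum w_kz_k\bar z_k$, a nonempty sum with all $w_k\ne0$. By Theorem
\ref{thm:inv}, a torus-invariant equivalence $T$ carries the Moyal product to $*$ on this
ball. Hence $\Phi_*(\eta)=T(H+c)$ for a constant $c=\sum c_j\lambda^j$, and
\begin{align*}
P(t\eta)=e^{t(c-c_0)}e^{-tH}TE,
\end{align*}
where $E$ is given by (\ref{eq:osc}). We set the coordinates absent from $H$ equal to zero and
pass to Taylor series.

Define a $\C[t]$-linear map $I:\C[[z,\bar z]][t]\to\C((t^{-1}))$ term by term by
\begin{align*}
I(z^\alpha\bar z^\beta)=\delta_{\alpha\beta}\,\alpha!\prod_k(-tw_k)^{-\alpha_k}.
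\end{align*}
It does not raise the degree in $t$, and it kills $e^{-tH}\partial(fe^{tH})$ for
$\partial=\partial_{z_k},\partial_{\bar z_k}$. So integration by parts gives
$I(e^{-tH}TE)=I(ge^{-tH}E)$, where $g=1+O(\lambda)$ is independent of $t$. By the binomial
series, $I(z^\alpha\bar z^\beta e^{-tH}E)$ lies in $t^{-|\alpha|}\C[[\tau]]$, and
$I(e^{-tH}E)=\prod_k(w_k\tau/2)/\sin(w_k\tau/2)$. Therefore the terms of $I(P(t\eta))$ in
which $\lambda$ and $t$ have equal exponents add up to
\begin{align*}
e^{c_1\tau}\prod_k\frac{w_k\tau/2}{\sin(w_k\tau/2)} .
\end{align*}
This function has poles, so infinitely many of its Taylor coefficients are nonzero. For the
corresponding $j$ we have $\deg P_j\ge j$.

\emph{The example.} Take $(w_1,w_2)=(1,n+1)$ in (\ref{eq:osc}). Then $\theta_2$ is a rational
function of $\theta_1$ of degree $n+1$. So the products $\theta_1^k\theta_2^l$ with
$0\le k,l\le n$ are linearly independent, and some combination of them satisfies
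\begin{align*}
\sum\gamma_{kl}\theta_1^k\theta_2^l=\tau^K+O(\tau^{K+1}),\qquad K\ge n^2 .
\end{align*}
Put $\Gamma=\sum\gamma_{kl}z_1^{n-k}z_2^{n-l}(\lambda\partial_{\bar z_1})^k
(\lambda\partial_{\bar z_2})^l$. Since $\lambda\partial_{\bar z_k}E=\theta_kz_kE$, we have
\begin{align}
\Gamma^mE=(\lambda t)^{Km}(z_1z_2)^{nm}e^{tH}+O(\lambda^{Km+1}).\label{eq:Gamma}
\end{align}
Give $z_k$ and $\bar z_k$ the grade $1$, $\lambda$ the grade $2$ and $t$ the grade $-2$. Then
$E$ has grade $0$, and $\Gamma^m$ has grade $b=2nm$.

The complex linear vector fields killing $H$ form $\mathfrak{so}(4,\C)$. They act irreducibly
on the polynomials of degree $b$ that are harmonic for the quadratic form $H$. These include
$(z_1z_2)^{nm}$, $z_k^b$ and $\bar z_k^b$. Every monomial of degree at least $4b$ is divisible
by some $z_k^b$ or $\bar z_k^b$. Now let $f$ be a monomial of degree at least $4b+i$. Apply a
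polynomial in these vector fields, then multiply by a monomial, and then differentiate $i$
times. In this way we obtain an operator $D$ of grade $\deg f-2i-b$ such that
\begin{align}
D\bigl((z_1z_2)^{nm}e^{tH}\bigr)=(t^if+\text{lower powers of }t)\,e^{tH}.\label{eq:D}
\end{align}

We construct a series $T$ of grade $0$ with polynomial coefficients, starting from $T=\id$. At
stage $j\ge1$, put $m=\lfloor(j-\sqrt j)/K\rfloor$, $b=2nm$ and $r=j-Km$, so that
$\sqrt j\le r<\sqrt j+K$. By the grading, the coefficient of $\lambda^j$ in $e^{-tH}TE$ is a
finite combination of monomials $t^{j+a}f$ with $\deg f=2a$.

If $a\ge4b+r$, we may use (\ref{eq:D}) with $i=r+a$. By (\ref{eq:Gamma}), the operator
$\lambda^rD\Gamma^m$, which has grade $0$, sends $E$ to
\begin{align*}
\lambda^j(t^{j+a}f+\text{lower powers of }t)\,e^{tH}+O(\lambda^{j+1}).
\end{align*}
Subtracting finitely many multiples of such operators from $T$, highest $a$ first, we remove all
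monomials with $a\ge4b+r$. Earlier coefficients of $e^{-tH}TE$ are unchanged, and the $j$-th
now has degree less than
\begin{align*}
j+4b+r\le(1+8/n)j+\sqrt j+K .
\end{align*}
Stage $j$ changes $T$ by $O(\lambda^r)$ with $r\ge\sqrt j$, so the process converges to a series
$T=\id+O(\lambda)$. Setting $t=0$ shows that $T1=1$. Since $E$ and $H$ are invariant, averaging
$T$ over the circle preserves the degree bounds. The averaged equivalence, applied to the Moyal
product, gives the required star product and quantum moment map.
\end{proof}

\section{Star products on transitive spaces}

Let $G$ act transitively. If $l$ is an invariant function on $\g^*$, then $\Phi_*(l)$ is
invariant and hence constant. Following \cite{H1,H2}, we denote it by
$c_*(l)\in\C[[\lambda]]$.

\subsection{Reductive groups}

\begin{lem}\label{lem:lie}
Let $\g$ be a complex reductive Lie algebra, and let $\mu,\nu\in\g^*$. Suppose that $\nu$ is
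fixed by the stabilizer $\hh$ of $\mu$, and that $dl_\mu(\nu)=0$ for all invariant polynomials
$l$. Then $\nu$ vanishes on $\hh$.
\end{lem}

\begin{proof}
Identify $\g^*$ with $\g$ by a nondegenerate invariant form extending the Killing form of
$[\g,\g]$. Take Jordan decompositions $\mu=\mu_s+\mu_n$ and $\nu=\nu_s+\nu_n$. Both $\nu_s$ and
$\nu_n$ commute with $\hh$, which contains $\mu_s$ and $\mu_n$. For $\eta\in\hh$ the map
$\ad\nu_n\ad\eta$ is nilpotent, so $\nu_n$ is orthogonal to $\hh$. It remains to show that
$\nu_s=0$.

Let $\mathfrak l$ be the centralizer of $\mu_s$. We claim that $\nu_s$ is central in
$\mathfrak l$. This is clear if $\mu_n=0$. Otherwise, complete $\mu_n$ to an
$\mathfrak{sl}_2$-triple $(\mu_n,a,f)$ in the common centralizer of $\mu_s$ and $\nu_s$, which is
reductive. Then $\mathfrak l=\sum_i(\ad f)^i\hh$, and $\nu_s$ commutes with $f$ and $\hh$. This
proves the claim.

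Choose a Cartan subalgebra $\mathfrak t$ of $\mathfrak l$. The stabilizer of $\mu_s$ in the Weyl
group $W$ of $\g$ is the Weyl group of $\mathfrak l$, so it fixes $\nu_s$. If $\nu_s\ne0$, take a
polynomial $u$ on $\mathfrak t$ with $du_{\mu_s}(\nu_s)=1$ and $du=0$ at the other points of
$W\mu_s$. By Chevalley's theorem, $\sum_{w\in W}u\circ w$ extends to an invariant polynomial $l$,
and $dl_{\mu_s}(\nu_s)\ne0$. But invariant polynomials depend only on semisimple parts, so
$l(\mu+t\nu)=l(\mu_s+t\nu_s)$. This contradicts $dl_\mu(\nu)=0$.
\end{proof}

\begin{thm}\label{thm:c}
Let $\g$ be reductive, and let $G$ act transitively on $M$, preserving a connection. Let $*$ and
$*'$ be $G$-invariant star products with quantum moment maps $\Phi_*$ and $\Phi_{*'}$ deforming
the same $J$. Then $c_*=c_{*'}$ on invariant polynomials if and only if some $G$-equivalence
carries $(*',\Phi_{*'})$ to $(*,\Phi_*)$.
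\end{thm}

\begin{proof}
Equivalences fix constants, so they do not change $c_{*'}$. For the converse, assume that
$c_*=c_{*'}$ and that $\Phi_{*'}\equiv\Phi_*$ modulo $\lambda^k$, where $k\ge1$. Since $J$ is an
immersion, every germ on $M$ is a pull-back. So the homomorphism property gives $C'_r=C_r$
successively for $r<k$. At order $k$ it shows that $\psi=\Phi'_k-\Phi_k$ satisfies
\begin{align}
\psi(uv)=\psi(u)J^*v+J^*u\,\psi(v)+(C_k'-C_k)(J^*u,J^*v).\label{eq:psi}
\end{align}
By (\ref{eq:weyl}), $\psi$ is given by the equivariant polynomial $q=P'_k-P_k$, which has no
constant term.

Suppose that $q$ has degree $d\ge2$, with leading part $q_d$. Fix $x\in M$ and $\eta\in\g_x$, and
put $\mu=J(x)$. The image of $dJ_x$ is the annihilator of $\g_x$. So there is a function $v$ with
$J^*v=0$ near $x$ and $dv_\mu=\eta$. For any $u$ vanishing to order $d-1$ at $\mu$,
(\ref{eq:psi}) gives
\begin{align*}
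0=\psi(uv)(x)=\bigl((\partial_\eta q_d)(\partial)u\bigr)(\mu),
\end{align*}
where the coefficients of $q_d$ are evaluated at $x$. Hence Lemma \ref{lem:symbol} applies to
$q_d$. Transforming $(*',\Phi_{*'})$ by $\id-\lambda^kD$ replaces $q$ by $q-D\cdot1$, which has
lower degree.

We may therefore assume that $q$ is linear, say $q(\xi)(x)=\langle\nu,\xi\rangle$ with
$\nu\in\g^*\otimes\C$. By equivariance, $\nu$ is fixed by $\g_x$, which is also the stabilizer of
$\mu$. For invariant $l$ we have $dl_\mu(\nu)=\psi(l)(x)=0$. By Lemma \ref{lem:lie}, $\nu$
vanishes on $\g_x$, so one more use of Lemma \ref{lem:symbol} makes $q=0$.

The product of these equivalences over all $k$ converges. It carries $\Phi_{*'}$ to $\Phi_*$, and
hence $*'$ to $*$.
\end{proof}

For a coadjoint orbit of a compact semisimple group, an invariant connection exists, and quantum
moment maps exist and are unique by Theorem \ref{thm:xu}. We obtain the following.

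\begin{cor}
On every coadjoint orbit of a compact semisimple group, regular or not, two $G$-invariant star
products are $G$-equivalent if and only if they have the same $c_*$.
\end{cor}

\subsection{Example}

Let $V$ be the space of real traceless symmetric $3\times3$ matrices. Let $G=\SO(3)\ltimes V$ act
on $M=T^*S^2$, the rotations by cotangent lifts and $v\in V$ by fiber translation along the
differential of $n\mapsto\langle vn,n\rangle$. This action is Hamiltonian, effective and
transitive.

\begin{thm}
This action preserves a connection. There are pairwise inequivalent $G$-invariant Fedosov products
$*_a$, $a\in\R$, on $T^*S^2$, each with a unique quantum moment map, such that
$c_{*_a}(l)=l\circ J$ for every $a$ and every smooth invariant function $l$ on $\g^*$.
\end{thm}

\begin{proof}
The stabilizer of the zero covector at $n$ is generated by the rotations about $n$ and the $v$
having $n$ as an eigenvector. The half-turn about $n$ is central in this stabilizer and acts by
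$-1$ on the tangent space. So $M$ is a symmetric space. It has exactly one invariant connection
$\nabla$, and $\nabla$ is symplectic. The fiber dilations $\delta_c$, $c>0$, normalize $G$ and
therefore preserve $\nabla$.

Let $\beta$ be the pull-back of the area form of $S^2$, and let $*_a$ be the Fedosov product of
$(\nabla,\omega+\lambda a\beta)$. These products are $G$-invariant, and they are pairwise
inequivalent because $[\beta]\ne0$. We have $H^1_{dR}(M)=0$ and $H^1(\g,\R)=0$. By the
Hochschild--Serre theorem, $H^2(\g,\R)=(\Lambda^2V^*)^{\SO(3)}=0$. So $*_a$ has a unique quantum
moment map $\Phi_*$.

Since $\delta_c^*\omega=c\omega$ and $\delta_c^*\beta=\beta$, Theorem \ref{thm:fed} gives
$\delta_c^*C_r(f,g)=c^{-r}C_r(\delta_c^*f,\delta_c^*g)$. Thus $C_r$ lowers the degree along the
fibers by $r$. Smooth functions of negative degree vanish. Hence functions on the base multiply
pointwise, and $[f,g]_*=\lambda\{f,g\}$ when $f$ is a function on the base and $g$ is linear on
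the fibers.

For $v\in V$, the function $\Phi_*(v)$ is $V$-invariant, so it is a function on the base. By
(\ref{eq:qmm}), $\{\Phi_*(v)-J_v,g\}=0$ for all $g$ linear on the fibers. So $\Phi_*(v)-J_v$ is
constant. It is zero because $V$ has no nonzero invariant linear form. Therefore $P(v)=1$ for
$v\in V$. By (\ref{eq:weyl}), $\Phi_*=J^*$ on all functions that factor through the projection
$\g^*\to V^*$.

Finally, identify $\g^*$ with $\mathfrak{so}(3)\times V$ by the trace form. Then $v$ acts by
$(m,p)\mapsto(m\pm[v,p],p)$. If $p$ has distinct eigenvalues, then $[V,p]=\mathfrak{so}(3)$. Such
$p$ are dense, so every continuous invariant function depends on $p$ alone.
\end{proof}

\appendix
\section{Facts on Fedosov star products}

Let $(M,\omega)$ be a symplectic manifold with Poisson tensor $\Lambda$.

\begin{thm}[\cite{Fe,GR1,GR2}]\label{thm:fed}
A torsion-free symplectic connection $\nabla$ and a series
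$\Omega=\omega+\lambda\omega_1+\cdots$ of closed two-forms determine a Fedosov star product. It is
natural and skew, and
\begin{align}
C_2(u,v)=\frac18\Lambda^{ik}\Lambda^{jl}\,\nabla^2_{ij}u\,\nabla^2_{kl}v+B(du,dv)\label{eq:C2}
\end{align}
for a tensor field $B$. The construction commutes with diffeomorphisms, and it is unchanged when
$\omega$, the value of $\Omega$ and the deformation parameter are multiplied by the same
constant. Two Fedosov products are equivalent exactly when their forms $\Omega$ are cohomologous.
On a Darboux ball, the flat connection and $\Omega=\omega$ give the Moyal product, and every star
product is equivalent to it.
\end{thm}

\begin{thm}[\cite{BBG,GR2}]\label{thm:inv}
If a symplectic action of $G$ preserves a connection, it preserves a symplectic connection
$\nabla$. Every $G$-invariant star product is then $G$-equivalent to the Fedosov product of
$\nabla$ and an invariant $\Omega$. The $G$-equivalence class depends only on the class of
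$\Omega$ in the cohomology of invariant forms. An action that preserves a natural star product
preserves a connection.
\end{thm}

\begin{thm}[\cite{Xu}]\label{thm:xu}
A $G$-invariant star product has a quantum moment map if $H^1_{dR}(M)=0$ and $H^2(\g,\R)=0$. It
has at most one if $H^1(\g,\R)=0$.
\end{thm}

\end{document}
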